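\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\title[Euler equations with time-dependent damping]
{A short proof of the time asymptotic expansion for the Euler equations with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35B40, 35C20, 76S05}
\keywords{Compressible Euler equations, time-dependent damping, diffusion wave, asymptotic expansion}

\begin{document}

\begin{abstract}
Geng, Huang, Jin and Wu justified a large time expansion, around the diffusion wave, of solutions to the compressible Euler equations with damping $-(1+t)^{-\lambda}m$, $\frac17<\lambda<1$. We give a short proof of their theorem. The correctors are obtained from the maximum principle, and all bounds on the remainder come from one linear energy inequality applied to scale-invariant derivatives. The argument covers every $\lambda\in(0,1)$ and removes the logarithmic loss at the exceptional values of $\lambda$.
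\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{euler}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\dfrac{m^2}{\rho}+p(\rho)\Big)_x=-\dfrac{m}{(1+t)^{\lambda}},
\end{cases}
\end{equation}
\begin{equation}\label{data}
(\rho,m)(x,0)=(\rho_0,m_0)(x)\to(\rho_\pm,0)\quad\text{as } x\to\pm\infty,
\end{equation}
for a gas of density $\rho$ and momentum $m$. The parameters satisfy $0<\lambda<1$ and $\rho_\pm>0$, and the pressure law $p$ is smooth on $(0,\infty)$ with $p'>0$. We write
\[
\tau=1+t,\qquad a=\frac{1+\lambda}{2},\qquad \sigma=1-\lambda,\qquad \xi=\frac{x}{\tau^{a}} .
\]

For constant damping, convergence to a self-similar solution of the porous media equation was discovered by Hsiao and Liu \cite{HL}, and Nishihara \cite{Ni} sharpened the rates. For $0<\lambda<1$ the corresponding diffusion wave is given by
\begin{equation}\label{wave}
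\bar\rho=\bar\rho(\xi),\qquad \bar\rho_t=\tau^{\lambda}p(\bar\rho)_{xx},\qquad \bar m=-\tau^{\lambda}p(\bar\rho)_x,\qquad \bar\rho(\pm\infty)=\rho_\pm .
\end{equation}
Its stability was proved, in Lagrangian coordinates, by Li, Li, Mei and Zhang \cite{LLMZ} and by Cui, Yin, Zhang and Zhu \cite{CYZZ}. The $L^\infty$ rate in \cite{CYZZ} is $\tau^{-3(1+\lambda)/4}$ for $\lambda<\frac17$, $\tau^{-6/7+\varepsilon}$ for $\lambda=\frac17$, and $\tau^{-\sigma}$ for $\lambda>\frac17$. Fujimura and Sobajima \cite{FS} recently allowed non-smooth damping coefficients and reduced the loss at $\lambda=\frac17$ to $(\ln(2+t))^{1/2}$. For perturbations of a constant state, see \cite{CSZ} and its references.

To describe the solution beyond the order $\tau^{-\sigma}$, Geng, Huang, Jin and Wu \cite{GHJW} introduced the expansion
\begin{equation}\label{exp}
\begin{cases}
\rho=\bar\rho+\sum\limits_{i=1}^k\tau^{-i\sigma}\rho_i(\xi)+P_k=:\tilde\rho_k+P_k,\\
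m=\bar m+\sum\limits_{i=1}^k\tau^{-(i+\frac12)\sigma}m_i(\xi)+Q_k=:\tilde m_k+Q_k,
\end{cases}
\end{equation}
whose coefficients are determined by \eqref{ansatz} and \eqref{hier} below. For $\lambda>\frac17$ they justified it up to the order $k_0$, where
\[
k_0\ \text{ is the largest integer strictly less than }\ k(\lambda):=\frac{3(1+\lambda)}{4(1-\lambda)}=\frac{3a}{2\sigma}.
\]
Note that $k_0\ge1$ exactly when $\lambda>\frac17$. Huang and Wu \cite{HW} then treated the first corrector for $\lambda=0$, under stronger assumptions on the data. Our purpose is to give a simple proof of \cite[Theorem 1.1]{GHJW}, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $0<\lambda<1$, and suppose that
\[
y_0(x)=-\int_{-\infty}^x\big(\rho_0(r)-\tilde\rho_{k_0}(r,0)\big)dr,\qquad y_1(x)=m_0(x)-\tilde m_{k_0}(x,0)
\]
belong to $H^3(\R)$ and $H^2(\R)$, respectively. There is $\delta_0>0$ such that, whenever
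$\delta_1:=\|y_0\|_3+\|y_1\|_2+|\rho_+-\rho_-|\le\delta_0$,
the problem \eqref{euler}--\eqref{data} has a unique global solution with $(P_{k_0},Q_{k_0})\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1)$. For all $t\ge0$,
\begin{equation}\label{est}
\sum_{s=0}^2\Big[(1+t)^{(s+1)(1+\lambda)}\|\partial_x^sP_{k_0}(t)\|^2+(1+t)^{2+s(1+\lambda)}\|\partial_x^sQ_{k_0}(t)\|^2\Big]\le C\delta_1^2 .
\end{equation}
\end{theorem}

The inequality $\|f\|_{L^\infty}^2\le\|f\|\|f_x\|$ turns \eqref{est} into pointwise rates.

\begin{corollary}
In the setting of Theorem \ref{main}, for $i=0,1$,
\[
\|\partial_x^iP_{k_0}(t)\|_{L^\infty}\le C\delta_1\tau^{-\frac{3+2i}{4}(1+\lambda)},\qquad
\|\partial_x^iQ_{k_0}(t)\|_{L^\infty}\le C\delta_1\tau^{-1-\frac{1+2i}{4}(1+\lambda)} .
\]
\end{corollary}

\begin{remark}
In \cite{GHJW} the right side of \eqref{est} has a factor $\ln^2(1+t)$ when $k(\lambda)$ is an integer. Theorem \ref{main} shows that no such growth occurs. At $\lambda=\frac17$ it gives $\|(\rho-\bar\rho)(t)\|_{L^\infty}\le C\delta_1\tau^{-6/7}$.
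\end{remark}

\begin{remark}
The proof in \cite{GHJW} (we refer to the arXiv version) computes the equations for the correctors explicitly and solves them by a contraction in Fourier space. It then passes through five energy lemmas with different weights. Three observations shorten this.
\begin{enumerate}
\item After division by a Gaussian, the equation for a corrector obeys the maximum principle. The explicit form of its right side is never needed.
\item The multiplier $\tau^\lambda(w+\kappa\tau w_t)$ with $1<\kappa<1/a$ gives the final weights at once, starting from $t=0$. Its dissipation controls both $\tau w_t$ and $\tau^aw_x$, so the same inequality can be applied again to these derivatives.
\item If $k(\lambda)$ is an integer, the corrector of order $k_0+1$ still exists and is no larger than the remainder allowed in \eqref{est}. Including it removes both the logarithm and the case distinction from the energy estimates.
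\end{enumerate}
The ansatz is that of \cite{GHJW}. Passing to the antiderivative is due to \cite{HL}, and time-weighted estimates with the multipliers $w$ and $w_t$ go back to Matsumura \cite{Mat} and Nishihara \cite{Ni}. Our weighted derivatives are a form of the scaling variables of Gallay and Raugel \cite{GR}, which Wakasugi \cite{Wa} adapted to time-dependent damping. The Gaussian integrating factor also appears in \cite{HW}, and carrying one extra term is a customary device in asymptotic analysis.
\end{remark}

Section \ref{s2} constructs the expansion, and Section \ref{s3} estimates the remainder and proves Theorem \ref{main}. The linear ODE used in Section \ref{s2} is solved in the Appendix. Apart from textbook facts, we take for granted only the existence of the diffusion wave and the local theory of symmetrizable hyperbolic systems.

\medskip
\noindent{\bf Notations.} The norms of $L^2(\R)$ and $H^s(\R)$ are $\|\cdot\|$ and $\|\cdot\|_s$. We fix $\rho_+$ and assume that $\delta=|\rho_+-\rho_-|$ is small. Positive constants $c,C$ may depend on $\lambda,p,\rho_+$ and the number of derivatives taken, but not on $\rho_-$, the data or $t$; $X\simeq Y$ means $cY\le X\le CY$. For $\alpha=(j,l)$ we put $|\alpha|=j+l$ and
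\[
\partial^\alpha=\partial_t^j\partial_x^l,\qquad \omega(\alpha)=j+al,\qquad D^\alpha=\tau^{\omega(\alpha)}\partial^\alpha,\qquad Dw=(\tau w_t,\tau^aw_x).
\]
We set $F(\rho,m)=m^2/\rho+p(\rho)$ and $U_+=(\rho_+,0)$. The relations $\lambda=2a-1=a-\frac\sigma2$ and $a+\frac\sigma2=1$ are used freely.

\section{The construction of the expansion}\label{s2}
The profile in \eqref{wave} solves $p(\bar\rho)_{\xi\xi}+a\xi\bar\rho_\xi=0$ with $\bar\rho(\pm\infty)=\rho_\pm$. This problem has a unique solution, which is smooth and monotone \cite{DP}. Put
\[
b(\xi)=p'(\bar\rho(\xi)),\qquad M(\xi)=\exp\Big(-\int_0^\xi\frac{ar}{b(r)}\,dr\Big),
\]
so that $b\simeq1$ and $e^{-C\xi^2}\le M\le e^{-c\xi^2}$. Let $\cP$ be the algebra of smooth functions $g(\xi)$, depending on the parameter $\rho_-$, such that $|g^{(l)}(\xi)|\le C_l(1+|\xi|)^{n_l}$ for every $l\ge0$, with $C_l,n_l$ independent of $\rho_-$. Let
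\[
\cG=\{\delta Mg:\ g\in\cP\}.
\]
Every element of $\cG$ is bounded by $C\delta e^{-c\xi^2}$.

\begin{lemma}\label{class}
Smooth functions of $\bar\rho$ belong to $\cP$. The space $\cG$ is an ideal of $\cP$, is closed under differentiation, and contains $\bar\rho'$.
\end{lemma}
\begin{proof}
The function $q=p(\bar\rho)_\xi$ satisfies $q'=-a\xi q/b$. Hence $q=q(0)M$, and $q(0)=(p(\rho_+)-p(\rho_-))/\int M\,d\xi=O(\delta)$. All assertions follow by differentiating $\bar\rho'=q(0)M/p'(\bar\rho)$ and $M'=-a\xi M/p'(\bar\rho)$ repeatedly.
\end{proof}

As in \cite{GHJW}, the correctors are taken in the form
\begin{equation}\label{ansatz}
\rho_i=G_i',\qquad m_i=a\xi G_i'+(i\sigma-a)G_i .
\end{equation}
The $i$th term of \eqref{exp} is then
\begin{equation}\label{pot}
\big(\tau^{-i\sigma}\rho_i,\ \tau^{-(i+\frac12)\sigma}m_i\big)=(\partial_x,-\partial_t)\big(\tau^{a-i\sigma}G_i(\xi)\big),
\end{equation}
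so $\tilde U_k=(\tilde\rho_k,\tilde m_k)$ satisfies the mass equation exactly. Its error in the momentum equation is
\[
S_k=\partial_t\tilde m_k+F(\tilde U_k)_x+\tau^{-\lambda}\tilde m_k .
\]
With $z=\tau^{-\sigma}$ we have $\tilde U_k=(R,\tau^{-\sigma/2}J)$, where
\[
R(\xi,z)=\bar\rho+\sum_{i=1}^kz^i\rho_i,\qquad J(\xi,z)=-p(\bar\rho)_\xi+\sum_{i=1}^kz^im_i .
\]
On functions of $(\xi,z)$,
\begin{equation}\label{fields}
\tau\partial_t=-a\xi\partial_\xi-\sigma z\partial_z,\qquad \tau^a\partial_x=\partial_\xi .
\end{equation}
Therefore $S_k=\tau^{-a}\Phi_k(\xi,z)$, with
\begin{equation}\label{Phi}
\Phi_k=J+p(R)_\xi+z\Big[\Big(\frac{J^2}{R}\Big)_\xi-\frac\sigma2J-\sigma zJ_z-a\xi J_\xi\Big].
\end{equation}
Here $\Phi_0(\xi,0)=0$, and $\Phi_i-\Phi_{i-1}=z^i\big(m_i+(b\rho_i)'\big)+O(z^{i+1})$ as $z\to0$. Thus $\Phi_k=O(z^{k+1})$ if and only if
\begin{equation}\label{hier}
(bG_i'+a\xi G_i)'-(2a-i\sigma)G_i=-\frac1{i!}\,\partial_z^i\Phi_{i-1}(\xi,0),\qquad i=1,\dots,k .
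\end{equation}
This is the requirement that defines the correctors in \cite{GHJW}.\footnote{In the expanded formulas of the arXiv version of \cite{GHJW}, the term $\frac{1+\lambda}{2}(\xi m_{i-1})_\xi$, $i\ge2$, has a misprinted sign. We follow the defining requirement.} The next lemma is proved in the Appendix. Its uniqueness class contains the weighted Sobolev spaces used in \cite{GHJW}, so we obtain the same correctors.

\begin{lemma}\label{ode}
For $\mu>0$ and $f\in\cG$, the equation $(bG'+a\xi G)'-\mu G=f$ has a solution $G\in\cG$. It is the only $C^2$ solution for which $\xi G$ and $G'$ tend to zero as $|\xi|\to\infty$.
\end{lemma}

\begin{lemma}\label{approx}
If $k\sigma<2a$, then \eqref{hier} determines $G_1,\dots,G_k\in\cG$, and for every $\alpha$
\begin{equation}\label{res}
|D^\alpha(\tilde U_k-U_+)|\le C\delta,\qquad |D^\alpha S_k|\le C\delta\,\tau^{-a-(k+1)\sigma}e^{-c\xi^2}.
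\end{equation}
\end{lemma}
\begin{proof}
Suppose that $G_1,\dots,G_i\in\cG$ are known, where $i\ge0$. For small $\delta$ the corresponding $R$ lies in $[\rho_+/2,2\rho_+]$ when $0\le z\le1$. By \eqref{Phi} and Lemma \ref{class}, $\Phi_i$ is a finite sum of terms
\[
z^n\psi(R)f(\xi),\qquad n\ge0,\quad \psi\text{ smooth},\quad f\in\cG .
\]
Such sums are stable under $\partial_z$, $\partial_\xi$ and multiplication by $\xi$. They are $O(\delta e^{-c\xi^2})$ for $0\le z\le 1$, and at $z=0$ they belong to $\cG$. Hence, if $i<k$, Lemma \ref{ode} with $\mu=2a-(i+1)\sigma>0$ provides $G_{i+1}\in\cG$.

By \eqref{fields}, $\tau^aD^\alpha S_k$ is obtained from $\Phi_k$ by applying a polynomial in $\partial_\xi$, $\xi\partial_\xi$ and $z\partial_z$. It is therefore a sum of the above type and is still $O(z^{k+1})$. Taylor's formula in $z$ gives the second bound in \eqref{res}. The first follows from \eqref{fields}, from $|\bar\rho-\rho_+|\le\delta$ and from $\bar\rho',G_i\in\cG$.
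\end{proof}

\section{The estimate of the remainder}\label{s3}
We expand up to the integer part $K$ of $k(\lambda)$. Since $K\sigma\le\frac32a<2a$, Lemma \ref{approx} applies. Writing $\tilde U=\tilde U_K$ and $S=S_K$, and using $dx=\tau^ad\xi$, we obtain
\begin{equation}\label{S}
\tau^{2a}\|D^\alpha S\|\le C\delta\tau^{-\gamma},\qquad \gamma:=(K+1)\sigma-\tfrac32a\in(0,\sigma].
\end{equation}
If $k(\lambda)$ is not an integer, then $K=k_0$ and we set $W=0$. Otherwise $K=k_0+1$, $K\sigma=\frac32a$, and we set $W=\tau^{-a/2}G_K(\xi)$. In both cases \eqref{pot} and \eqref{fields} give
\begin{equation}\label{W}
\tilde U-\tilde U_{k_0}=(W_x,-W_t),\qquad \|D^\alpha W\|\le C\delta\quad\text{for every }\alpha .
\end{equation}

Let $U=(\rho,m)$ and $V=U-\tilde U=(P_K,Q_K)$, so that $\|V(0)\|_2\le C\delta_1$. The system for $V$ is symmetrizable hyperbolic, and $\tilde U_x$ and $S$ lie in every $H^s$. By the classical local theory \cite{Ka}, \cite[Chapter 2]{Maj}, it has a unique maximal solution $V\in C([0,T^*);H^2)\cap C^1([0,T^*);H^1)$, and $T^*=\infty$ provided that $\|V\|_2$ stays bounded and $\rho$ stays away from zero. The system also gives $V\in C^2([0,T^*);L^2)$. Define
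\[
y(t)=y_0+W(0)+\int_0^tQ_K(s)\,ds .
\]
By the mass equation $V=(-y_x,y_t)$. Thus $y\in\bigcap_{j=0}^3C^j([0,T^*);H^{3-j})$, and the momentum equation reads
\begin{equation}\label{y}
y_{tt}+\tau^{-\lambda}y_t+\big(F(U)-F(\tilde U)\big)_x=-S .
\end{equation}
We shall use the quantities
\[
N(t)^2=\sum_{|\alpha|\le2}\big(\|D^\alpha y\|^2+\tau^{2a}\|D^\alpha V\|^2\big),\qquad
Y_n(t)^2=\sum_{1\le|\alpha|\le n}\|D^\alpha y\|^2\quad(0\le n\le3),
\]
where $Y_0=0$. Our a priori assumption is that, for some $T<T^*$ and a small constant $\epsilon$,
\begin{equation}\label{ass}
N(t)+\delta\le\epsilon\quad\text{on }[0,T].
\end{equation}
The constants $c,C$ below are independent of $\epsilon$ and $T$. Since $\tau\ge1$, the embedding $H^1\subset L^\infty$ and \eqref{res} yield
\begin{equation}\label{sup}
|V|+|DV|+|U-U_+|+|DU|\le C\epsilon .
\end{equation}

The following linear lemma is the only energy computation needed. Fix $\kappa$ with $1<\kappa<1/a$. Given coefficients $A,B\in C^1(\R\times[0,T])$, put
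\begin{align*}
Lw&=w_{tt}+\tau^{-\lambda}w_t-(Aw_x-Bw_t)_x,\\
E[w]&=\int_\R\Big[\frac12w^2+\tau^\lambda ww_t+\frac\kappa2\tau^{2a}\big(w_t^2+Aw_x^2\big)\Big]dx .
\end{align*}

\begin{lemma}\label{lin}
There is $\eta>0$ with the following property. Suppose that
\begin{equation}\label{AB}
|A-p'(\rho_+)|+|B|+|DA|+|DB|\le\eta,
\end{equation}
that $w\in C([0,T];H^1)\cap C^1([0,T];L^2)$, and that $f:=\tau^{2a}Lw\in C([0,T];L^2)$. Then
\begin{gather}
E[w]\simeq\|w\|^2+\tau^{2a}\big(\|w_t\|^2+\|w_x\|^2\big),\label{equiv}\\
\tau\frac{d}{dt}E[w]+c\|Dw\|^2\le C\tau^{-\sigma}E[w]+C\|f\|^2+\|f\|\|w\| .\label{basic}
\end{gather}
\end{lemma}
\begin{proof}
The equivalence \eqref{equiv} holds because $\tau^\lambda\le\tau^a$ and $\kappa>1$. Integration by parts in $x$ gives
\begin{align*}
\int\tau^\lambda wLw={}&\frac d{dt}\int\Big(\frac12w^2+\tau^\lambda ww_t\Big)-\lambda\tau^{-\sigma}\int ww_t+\tau^\lambda\int\big(Aw_x^2-w_t^2-Bw_tw_x\big),\\
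\int\tau^{2a}w_tLw={}&\frac d{dt}\int\frac{\tau^{2a}}2\big(w_t^2+Aw_x^2\big)+\tau\int w_t^2-a\tau^\lambda\int\big(w_t^2+Aw_x^2\big)\\
&-\frac{\tau^{2a}}2\int\big(A_tw_x^2-B_xw_t^2\big).
\end{align*}
At the stated regularity these identities are obtained by mollifying $w$ in $x$. Indeed, $A$ and $B$ are Lipschitz, so by Friedrichs' lemma the commutator of $L$ with the mollifier, applied to $w$, tends to zero in $L^2(\R\times(0,T))$.

Multiplying the first identity by $\tau$ and the second by $\kappa\tau$, and adding, we find
\[
\tau\frac d{dt}E[w]+\int\big[\kappa\tau^2w_t^2+(1-\kappa a)A\tau^{2a}w_x^2\big]=\int f\,(w+\kappa\tau w_t)+I_1+I_2,
\]
where, by \eqref{equiv}, \eqref{AB} and $a<1$,
\begin{align*}
I_1&=\int\big[\lambda\tau^{-\sigma}w+(1+\kappa a)\tau^{-\sigma/2}\tau^aw_t\big]\tau w_t\le C\tau^{-\sigma/2}E[w]^{1/2}\|Dw\|,\\
I_2&=\tau^{2a}\int\Big[Bw_tw_x+\frac{\kappa\tau}2\big(A_tw_x^2-B_xw_t^2\big)\Big]\le C\eta\|Dw\|^2 .
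\end{align*}
Since $\kappa a<1$, the integral on the left is at least $c\|Dw\|^2$. For small $\eta$, Young's inequality gives \eqref{basic}.
\end{proof}

Next we check that each $D^\alpha y$ solves an equation of this type.

\begin{lemma}\label{comm}
Assume \eqref{ass} with $\epsilon$ small, and let $|\alpha|=n\le2$. There are coefficients $A,B$ satisfying \eqref{AB} such that $f_\alpha:=\tau^{2a}LD^\alpha y$ belongs to $C([0,T];L^2)$ and
\[
\|f_\alpha\|\le
\begin{cases}
C\delta\tau^{-\gamma},& n=0,\\
C\big(\delta\tau^{-\gamma}+\tau^{-\sigma/2}N+Y_n+\epsilon Y_{n+1}\big),& n=1,2 .
\end{cases}
\]
\end{lemma}
\begin{proof}
Write $F'=(F_\rho,F_m)$. We take $(A,B)=\int_0^1F'(\tilde U+sV)\,ds$ if $n=0$, and $(A,B)=F'(U)$ if $n=1,2$. As $F'(U_+)=(p'(\rho_+),0)$, condition \eqref{AB} follows from \eqref{sup}. For $n=0$, equation \eqref{y} is exactly $Ly=-S$, and \eqref{S} gives the claim.

Let $n\in\{1,2\}$, $\alpha=(j,l)$, $\omega=\omega(\alpha)$, $v=\partial^\alpha y$ and $w=\tau^\omega v=D^\alpha y$. Applying $\partial^\alpha$ to \eqref{y} gives
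\[
Lv=-\partial^\alpha S-[\partial^\alpha,\tau^{-\lambda}]y_t-r_x,\qquad r:=\partial^\alpha\big(F(U)-F(\tilde U)\big)-F'(U)\partial^\alpha V .
\]
Substituting $v=\tau^{-\omega}w$, we obtain
\begin{equation}\label{f}
\begin{split}
f_\alpha={}&-\tau^{2a}D^\alpha S-\tau^{2a+\omega}[\partial^\alpha,\tau^{-\lambda}]y_t-\tau^{2a+\omega}r_x\\
&+\omega\big[w-(\omega+1)\tau^{-\sigma}w+\tau^\lambda(2w_t+Bw_x+B_xw)\big].
\end{split}
\end{equation}
The first term is bounded by \eqref{S}. Since $2a-\lambda=1$, the second is a linear combination, with constant coefficients, of $D^{(i,l)}y$ for $1\le i\le j$. Its norm is at most $CY_n$. For the last term we use
\begin{equation}\label{wV}
\tau^a(-w_x,w_t)=\tau^aD^\alpha V+(0,\omega\tau^{a-1}w),
\end{equation}
which has norm at most $CN$. As $\tau^\lambda=\tau^{-\sigma/2}\tau^a$ and $\|w\|\le Y_n$, the second line of \eqref{f} has norm at most $C(Y_n+\tau^{-\sigma/2}N)$.

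It remains to bound $r_x$. Write $\langle H\rangle=H(U)-H(\tilde U)$, and let $\partial,\partial'\in\{\partial_t,\partial_x\}$. By the chain rule, $r=\langle F'\rangle\partial\tilde U$ if $\partial^\alpha=\partial$, while for $\partial^\alpha=\partial\partial'$
\[
r=\langle F'\rangle\partial\partial'\tilde U+\langle F''\rangle(\partial\tilde U,\partial'\tilde U)+F''(U)(\partial V,\partial'U)+F''(U)(\partial\tilde U,\partial'V).
\]
Differentiate once in $x$ and multiply by $\tau^{a+\omega}$. This attaches to each derivative exactly its weight. We have $|\langle H\rangle|+|D\langle H\rangle|\le C(|V|+|DV|)$ for $H=F',F''$, and no term contains more than one second derivative of $V$. Hence \eqref{res} and \eqref{sup} give
\[
\tau^{a+\omega}|r_x|\le C\epsilon\sum_{|\beta|\le n}|D^\beta V| .
\]
Finally $\tau^a|D^\beta V|\le|D^{\beta+(0,1)}y|+|D^{\beta+(1,0)}y|$, so that $\tau^{2a+\omega}\|r_x\|\le C\epsilon Y_{n+1}$. The same formulas show that $f_\alpha$ is continuous in $L^2$.
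\end{proof}

\begin{lemma}\label{apriori}
If \eqref{ass} holds with $\epsilon$ small, then $N(t)\le C(N(0)+\delta)$ on $[0,T]$.
\end{lemma}
\begin{proof}
For $n=0,1,2$ let $E_n=\sum_{|\alpha|=n}E[D^\alpha y]$, with the coefficients of Lemma \ref{comm}. By \eqref{equiv} and \eqref{wV}, which also holds for $\alpha=0$, we have $E_0+E_1+E_2\simeq N^2$. Moreover
$DD^\alpha y=(D^{\alpha+(1,0)}y+\omega(\alpha)D^\alpha y,\ D^{\alpha+(0,1)}y)$, and so
\[
Y_{n+1}^2\le C\sum_{|\alpha|=n}\|DD^\alpha y\|^2+CY_n^2 .
\]
Apply \eqref{basic} to $w=D^\alpha y$ and insert Lemma \ref{comm}. In the product $\|f_\alpha\|\|w\|$ use $\|w\|\le N$ if $n=0$, and $\|w\|\le Y_n$ otherwise. After absorbing $C\epsilon^2Y_{n+1}^2$ and recalling that $\gamma\le\sigma$, we arrive at
\[
\tau E_n'+c_*Y_{n+1}^2\le C_*Y_n^2+C\tau^{-\gamma}(N^2+\delta^2),\qquad n=0,1,2,
\]
with fixed constants $c_*,C_*>0$. Set $\theta=c_*/C_*$ and $\mathcal E=E_0+\theta E_1+\theta^2E_2\simeq N^2$. In this combination the terms $Y_1^2$ and $Y_2^2$ cancel, and $Y_0=0$. Thus
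\[
\mathcal E'\le C\tau^{-1-\gamma}(\mathcal E+\delta^2).
\]
Since $\gamma>0$, Gronwall's inequality gives $\mathcal E(t)+\delta^2\le e^{C/\gamma}(\mathcal E(0)+\delta^2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{W}, $\|y(0)\|+\|V(0)\|_2\le C\delta_1$. The system
\[
\partial_tP_K=-\partial_xQ_K,\qquad \partial_tQ_K=-\big(F(U)-F(\tilde U)\big)_x-\tau^{-\lambda}Q_K-S
\]
and its time derivative then give $\|V_t(0)\|_1+\|V_{tt}(0)\|\le C\delta_1$. Hence $N(0)\le C\delta_1$. Fix $\epsilon$ as in Lemma \ref{apriori}. For $\delta_0$ small, \eqref{ass} holds strictly at $t=0$, and on any interval $[0,T]$ on which it holds the lemma improves it to
\[
N(t)+\delta\le C\delta_1\le\epsilon/2 .
\]
By continuity this bound is valid on $[0,T^*)$. In particular $\|V\|_2$ stays bounded, and $\rho\ge\rho_+/2$ by \eqref{sup}. Therefore $T^*=\infty$.

By \eqref{W}, $(P_{k_0},Q_{k_0})=(-\partial_x,\partial_t)(y-W)$, so the left side of \eqref{est} equals
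\[
\sum_{s=0}^2\Big(\|D^{(0,s+1)}(y-W)\|^2+\|D^{(1,s)}(y-W)\|^2\Big).
\]
The derivatives of $y$ of order at most two occur in $N$. So do the remaining ones, $D^{(0,3)}y=-\tau^aD^{(0,2)}P_K$ and $D^{(1,2)}y=-\tau^aD^{(1,1)}P_K$. By \eqref{W} the sum is at most $C(N^2+\delta^2)\le C\delta_1^2$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{ode}}
\noindent\emph{Existence.} Write $f=\delta Mh$ with $h\in\cP$, and look for $G=\delta Mg$. Since $bG'+a\xi G=\delta bMg'$, it suffices to find $g\in\cP$ with
\begin{equation}\label{g}
\mathcal Ag:=M^{-1}(bMg')'-\mu g=bg''+(b'-a\xi)g'-\mu g=h .
\end{equation}
Choose an integer $n\ge1$ with $|h|\le C(1+\xi^{2n})$, and let $\phi=\Lambda+\xi^{2n}$. The functions $b,b'$ are bounded and $\xi\phi'\ge0$. Hence, for $\Lambda$ large,
\[
\mathcal A\phi\le C(1+|\xi|^{2n-1})-\mu\phi\le-\tfrac\mu2\phi ,
\]
and so $\mathcal A(C_1\phi)\le-|h|$ for some $C_1$. These constants do not depend on $\rho_-$.

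As $\mu>0$, the operator $\mathcal A$ obeys the maximum principle on bounded intervals. Therefore, for each $\ell\ge1$, equation \eqref{g} has a unique solution $g_\ell$ with $g_\ell(\pm\ell)=0$, and $|g_\ell|\le C_1\phi$ on $[-\ell,\ell]$. The solutions of \eqref{g} form a two-dimensional affine space, and the $g_\ell$ are uniformly bounded on $[-1,1]$. A subsequence thus converges locally uniformly to a smooth solution $g$ on $\R$ with $|g|\le C_1\phi$.

The function $(bMg')'=M(h+\mu g)$ is integrable, so $bMg'$ has limits at $\pm\infty$. Both vanish, since otherwise $g$ would grow faster than any polynomial. Integrate from $\xi$ to $+\infty$ if $\xi\ge0$, and from $-\infty$ to $\xi$ if $\xi<0$. On these ranges $M(r)\le M(\xi)e^{-c(r-\xi)^2}$, whence
\[
|g'(\xi)|\le C\int_0^\infty e^{-cs^2}\phi(|\xi|+s)\,ds\le C\phi(\xi).
\]
Since $b,1/b,h\in\cP$, equation \eqref{g} and its derivatives bound all higher derivatives of $g$ polynomially. Thus $g\in\cP$.

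\smallskip
\noindent\emph{Uniqueness.} Let $G$ be the difference of two solutions, and suppose that $(\xi_1,\xi_2)$ is a component of $\{G>0\}$. Then
\[
0<\mu\int_{\xi_1}^{\xi_2}G\,d\xi=\big[bG'+a\xi G\big]_{\xi_1}^{\xi_2}\le0 .
\]
Indeed, the bracket vanishes at an infinite endpoint, while at finite endpoints $G=0$, $G'(\xi_1)\ge0$ and $G'(\xi_2)\le0$. This contradiction shows that $G\le0$. The same argument applies to $-G$, so $G=0$. \qed

\end{document}
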